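# Approximate transitivity, spectral multiplicity, and horocycle flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate transitivity (AT) is the property by which Connes and Woods characterized the flows of weights of infinite tensor products of type I factors. It is shown that the horocycle flow is not approximately transitive, so the associated Krieger factor is not such a tensor product. The proof rests on a general bound: in a measure-preserving AT action, every continuous spectral density matrix of bounded observables has rank at most one. For the weaker property AT($r$) the rank is at most $r$, and this is sharp. It follows that AT($r$) fails, for every $r$, for the horocycle flow of any nontrivial ergodic probability-preserving action of $SL_2(\mathbb R)$, for smooth time changes of horocycle flows on closed hyperbolic surfaces, and for ergodic non-toral nilflows.

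## 1. Introduction

### 1.1. Background

Krieger [14] proved that the flow of weights classifies Krieger factors of type III$_0$, and that every properly ergodic nonsingular flow occurs. Connes and Woods [2] then showed that such a factor is an infinite tensor product of type I factors (an ITPFI factor) if and only if its flow of weights is *approximately transitive*. This means that any finitely many densities can be approximated in $L^1$ by positive combinations of translates of one density. The same property characterizes Poisson boundaries of time-dependent random walks [3].

Deciding whether a given system is AT has proved difficult. Ergodic systems with discrete spectrum and rank-one systems are AT, while probability-preserving AT transformations have zero entropy [2]. The first zero-entropy transformation without the property was found twenty years later by Dooley and Quas [5]. El Abdalaoui and Lemańczyk [6] turned their combinatorial condition into a spectral criterion. They applied it to the Rudin–Shapiro system, to some Heisenberg nil-rotations, and to some Gaussian systems.

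Giordano and Handelman [11] introduced the weaker properties AT($r$), in which $r$ densities are allowed. Munteanu [17] proved that these also force zero entropy, and gave a zero-entropy transformation having none of them. The relation between AT and spectral multiplicity, in particular whether AT implies simple spectrum, is a long-standing question; see [6] and item (14) in the problem list of [4].

### 1.2. Motivation and contributions

The horocycle flow is the classical example of a mixing flow of zero entropy. To our knowledge it has remained undecided whether it is AT. The entropy obstruction does not apply to it. The arguments of [5, 6] need an observable whose translates are orthogonal, or nearly so. They also concern single transformations, and AT for a flow is a weaker requirement than AT for its time-one map.

We prove that the horocycle flow is not AT, and indeed not AT($r$) for any $r$. The obstruction is spectral multiplicity, as detected by bounded observables. No flatness of spectral densities is required: it is enough that the spectral density matrix of two bounded observables be continuous near one frequency and invertible there. As a consequence, AT does imply simple spectrum for probability-preserving systems in which a dense set of bounded mean-zero observables has integrable correlations.

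Section 2 states the results. The rank bound is proved in Section 3 and applied to parabolic flows in Section 4. Section 5 treats a family of finite-rank examples, and Section 6 discusses the limits of the method. Appendix A contains a standard fact about $SL_2(\mathbb R)$.

## 2. Main results

### 2.1. Systems under study

Let $G=\mathbb Z^{d_1}\times\mathbb R^{d_2}$, with its standard Haar measure $dt$ and Euclidean norm $|t|$. The dual group $\hat G=\mathbb T^{d_1}\times\mathbb R^{d_2}$ carries Lebesgue measure $d\xi$. Let $\Phi^t$, $t\in G$, be a Borel action on a standard Borel space $\Omega$ that preserves a $\sigma$-finite measure $\mu$.

The operators $U^tf=f\circ\Phi^t$ act isometrically on every $L^p(\mu)$. We write $\langle f,g\rangle=\int f^*g\,d\mu$ whenever the integral converges absolutely. If $f$ takes values in $\mathbb C^m$ and $g$ is scalar, then $\langle f,g\rangle\in\mathbb C^m$ is defined componentwise.

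**Definition.** Let $r\ge1$. The action is **AT($r$)** if, for all nonnegative $h_1,\dots,h_n\in L^1(\mu)$ and all $\epsilon>0$, there are probability densities $g_1,\dots,g_r\in L^1(\mu)$ and finitely supported nonnegative measures $\lambda_{ij}$ on $G$ such that
$$
\sum_{i=1}^n\Big\|h_i-\sum_{j=1}^r\int_G U^tg_j\,d\lambda_{ij}(t)\Big\|_{L^1}\le\epsilon .
$$

AT(1) is the property AT of [2]. Two facts follow directly from the definition.

- If the restriction of the action to a subgroup is AT($r$), then so is the action.
- Factors of probability-preserving AT($r$) actions are AT($r$). To see this, take conditional expectations.

### 2.2. Spectral density matrices

Write $U^t=\int_{\hat G}e^{2\pi i\xi\cdot t}\,dE(\xi)$ on $L^2(\mu)$, and let $\sigma_g=\langle g,E(\cdot)g\rangle$ be the spectral measure of $g$.

We say that $f_1,\dots,f_m\in L^2(\mu)$ have *spectral density matrix* $S$ on an open set $O\subseteq\hat G$ if the restriction of $\langle f_k,E(\cdot)f_l\rangle$ to $O$ equals $S_{kl}(\xi)\,d\xi$ for all $k,l$. If the correlations $t\mapsto\langle f_k,U^tf_l\rangle$ are integrable on $G$, then by Fourier inversion $S$ exists and is continuous on all of $\hat G$.

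### 2.3. The rank bound and its consequences

**Theorem 1.** *Suppose that the action is AT($r$). Let $f_1,\dots,f_m\in L^2(\mu)\cap L^\infty(\mu)$ have a continuous spectral density matrix $S$ on an open set $O$. Then*
$$\operatorname{rank}S(\xi)\le r\qquad\text{for every }\xi\in O.$$

**Corollary 1.** *Let $\mathcal D\subset L^2(\mu)\cap L^\infty(\mu)$ be such that $t\mapsto\langle f,U^tf'\rangle$ is integrable for all $f,f'\in\mathcal D$. If the action is AT($r$), then its spectral multiplicity on the closed invariant subspace generated by $\mathcal D$ is at most $r$.*

Indeed, let $f_1,f_2,\dots$ be $L^2$-dense in $\mathcal D$, and let $S^{(m)}$ be the spectral density matrix of the first $m$ of them. The spectrum on the subspace in question is absolutely continuous, and its multiplicity function equals $\sup_m\operatorname{rank}S^{(m)}(\xi)$ almost everywhere.

The *horocycle flow* of an action of $SL_2(\mathbb R)$ is its restriction to the matrices $\begin{pmatrix}1&t\\0&1\end{pmatrix}$.

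**Theorem 2.** *None of the following flows is AT($r$) for any $r$, and neither is any of their time-$t$ maps.*

(i) *The horocycle flow of an ergodic action of $SL_2(\mathbb R)$ preserving a probability measure that is not a point mass.*

(ii) *The flow generated by $\tau^{-1}N$, with its smooth invariant probability measure. Here $N$ generates the horocycle flow on the unit tangent bundle of a closed hyperbolic surface, and $\tau$ is any positive $C^\infty$ function.*

(iii) *An ergodic nilflow on a compact quotient of a non-abelian, connected, simply connected nilpotent Lie group.*

Combining this with the theorem of Connes and Woods quoted in Section 1.1 gives the following.

**Corollary 2.** *A Krieger factor whose flow of weights is one of the flows in Theorem 2 is not ITPFI. In particular, this holds for the horocycle flow of any hyperbolic surface of finite area.*

We add three comments on the scope of these statements.

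1. Theorem 1 is sharp. The translation action on $G\times\{1,\dots,r\}$ is AT($r$), by the use of approximate identities. Placing one bump function on each copy of $G$ gives a spectral density matrix of rank $r$.

2. Claim (i) includes the Teichmüller horocycle flow with respect to any ergodic $SL_2(\mathbb R)$-invariant probability measure. By the Jacobson–Morozov theorem, it also includes all nontrivial ergodic unipotent flows on finite-volume quotients of connected semisimple matrix groups.

3. Some regularity of $\tau$ is necessary in Claim (ii). Horocycle flows are loosely Bernoulli [19] and have zero entropy. Hence a suitable measurable time change is isomorphic to an irrational linear flow on the torus, which is AT.

## 3. Proof of Theorem 1

### 3.1. An inequality for AT($r$) actions

For $0<\delta\le1$, define the window function
$$\rho(t)=(1+\delta|t|)^{-D},\qquad D=d_1+d_2+1 .$$
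It is integrable on $G$ and satisfies
$$\rho(t+s)\ge\rho(t)\rho(s).\tag{1}$$

**Proposition 1.** *Suppose that the action is AT($r$). Let $f:\Omega\to\mathbb C^m$ be bounded and square integrable. Assume that, for some $\delta$ and $B$,*
$$\int_G|\langle f,U^tg\rangle|^2\,dt\le B\int_G\rho(s)\langle g,U^sg\rangle\,ds\tag{2}$$
*for all nonnegative $g\in L^1(\mu)\cap L^2(\mu)$. Then $\|f\|_{L^2}^2\le rB$.*

The idea of opposing approximate transitivity to a second-moment estimate is due to Dooley and Quas [5]; see also [6]. We combine it with averaging over a long window of time delays, which produces approximate invariance under the dynamics, as it does for delay-coordinate kernels in [10, Lemma 1]. By (1), the approximate invariance here is pointwise. This gives the sharp constant and lets us treat flows directly.

*Proof.* Put $M=\|f\|_{L^\infty}$ and $w=\rho/\int_G\rho$, and fix $\kappa>0$. Inequality (2) extends to all nonnegative $g\in L^1(\mu)$: apply it to $\min(g,n)$, then use Fatou's lemma on the left and monotone convergence on the right.

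*Step 1 (Resolving the delayed observables).* There is a sequence of finite families of disjoint sets of finite positive measure such that the orthogonal projections onto the spans of their indicators converge strongly to the identity. Apply these projections to $U^{-s}f$ and use dominated convergence in $s$. We obtain one such family $A_1,\dots,A_n$ with
$$
\int_G w(s)\sum_{i=1}^n\frac{|\langle f,U^s1_{A_i}\rangle|^2}{\mu(A_i)}\,ds\ge\|f\|_{L^2}^2-\kappa .\tag{3}
$$
These sets are now fixed, and $o(1)$ will denote quantities that tend to $0$ with $\epsilon$.

Apply AT($r$) to the functions $1_{A_i}$ with error $\epsilon$, and set
$$
u_i=\sum_j\int_G U^tg_j\,d\lambda_{ij}(t),\qquad
a_j(t)=\sum_i\int_G w(t-t')\,d\lambda_{ij}(t').
$$
Then $\sum_i\|1_{A_i}-u_i\|_{L^1}\le\epsilon$ and $\sum_j\lambda_{ij}(G)=\|u_i\|_{L^1}$. Together with (1), this gives
$$
\sum_j\int_G a_j\,dt\le\sum_i\mu(A_i)+\epsilon,\qquad a_j(t+s)\ge\rho(s)a_j(t).\tag{4}
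$$
We will estimate from both sides the quantity
$$J=\sum_{j=1}^r\int_G a_j(t)\,|\langle f,U^tg_j\rangle|^2\,dt .$$

*Step 2 (Lower bound).* By the Cauchy–Schwarz inequality,
$$
|\langle f,U^su_i\rangle|^2\le\|u_i\|_{L^1}\sum_j\int_G|\langle f,U^{s+t}g_j\rangle|^2\,d\lambda_{ij}(t).
$$
Divide by $\|u_i\|_{L^1}$, which is positive for small $\epsilon$. Summing over $i$ and integrating against $w(s)\,ds$ gives
$$
J\ge\int_G w(s)\sum_i\frac{|\langle f,U^su_i\rangle|^2}{\|u_i\|_{L^1}}\,ds .
$$
We have $|\langle f,U^s(u_i-1_{A_i})\rangle|\le M\epsilon$ for every $s$, and $\big|\|u_i\|_{L^1}-\mu(A_i)\big|\le\epsilon$. Hence (3) yields
$$J\ge\|f\|_{L^2}^2-\kappa-o(1).\tag{5}$$

*Step 3 (A packing estimate).* Let
$$
v=\sum_j\int_G a_j(t)U^tg_j\,dt=\int_G w(s)\,U^s\Big(\sum_iu_i\Big)ds .
$$
Since $\sum_i1_{A_i}\le1$, convexity gives $\int(v-1)_+\,d\mu\le\epsilon$. On the set $\{v>1+\kappa\}$ we have $v\le(1+\kappa^{-1})(v-1)$. Therefore
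$$
\int_{\{v>1+\kappa\}}v\,d\mu\le\beta^2,\qquad \beta:=\sqrt{(1+\kappa^{-1})\epsilon}.
$$
We may assume that $\beta<1$. Define
$$\tilde g_j=\int_G\rho(s)U^sg_j\,ds\in L^1(\mu).$$
By (4), for every $t$,
$$v\ge\int_G a_j(t+s)U^{t+s}g_j\,ds\ge a_j(t)\,U^t\tilde g_j .$$
Using the invariance of $\mu$, we conclude that
$$
\begin{aligned}
\int_G a_j(t)\int_{\{a_j(t)\tilde g_j>1+\kappa\}}g_j\,d\mu\,dt
&=\int_G a_j(t)\int_{\{a_j(t)U^t\tilde g_j>1+\kappa\}}U^tg_j\,d\mu\,dt\\
&\le\int_{\{v>1+\kappa\}}v\,d\mu\le\beta^2 .
\end{aligned}\tag{6}
$$

*Step 4 (Truncation).* Let $\theta_j$ be the least $\theta\ge0$ such that $\int_{\{\tilde g_j>\theta\}}g_j\,d\mu\le\beta$. By minimality, $\int_{\{\tilde g_j\ge\theta_j\}}g_j\,d\mu\ge\beta$. Put
$$
g_j'=g_j1_{\{\tilde g_j\le\theta_j\}},\qquad Z_j=\{t\in G:\ a_j(t)\theta_j>1+\kappa\}.
$$
For $t\in Z_j$, the inner integral on the left of (6) is at least $\beta$. Thus
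$$\int_{Z_j}a_j\,dt\le\beta,\qquad\|g_j-g_j'\|_{L^1}\le\beta .\tag{7}$$

*Step 5 (Upper bound).* Applying (2) to $g_j'$, and using $g_j'\le g_j$, we get
$$\int_G|\langle f,U^tg_j'\rangle|^2\,dt\le B\int g_j'\,\tilde g_j\,d\mu\le B\theta_j .$$
By the definition of $Z_j$, it follows that
$$\int_{G\setminus Z_j}a_j(t)\,|\langle f,U^tg_j'\rangle|^2\,dt\le(1+\kappa)B .$$
This also holds if $\theta_j=0$, since the integral then vanishes.

For every $t$ we have $|\langle f,U^tg_j\rangle|^2\le M^2$, and by (7),
$$|\langle f,U^tg_j\rangle|^2\le|\langle f,U^tg_j'\rangle|^2+2M^2\beta .$$
Use the first bound on $Z_j$ and the second on its complement. With (4) and (7), this gives
$$
J\le r(1+\kappa)B+rM^2\beta+2M^2\beta\sum_j\int_G a_j\,dt=r(1+\kappa)B+o(1).\tag{8}
$$
Compare (5) and (8), let $\epsilon\to0$, and then let $\kappa\to0$. ∎

### 3.2. Localization in frequency

To verify (2) we use a form of Bessel's inequality.

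**Lemma 1.** *Let $f=(f_1,\dots,f_m)$ have spectral density matrix $S$ on all of $\hat G$. Suppose that $S(\xi)\le\psi(\xi)\,\mathrm{Id}$, where $\psi\ge0$ is bounded and Borel. Then, for every $g\in L^2(\mu)$,*
$$\int_G|\langle f,U^tg\rangle|^2\,dt\le\int_{\hat G}\psi\,d\sigma_g .$$

*Proof.* For $\alpha\in C_c(G;\mathbb C^m)$, put
$$z=\sum_k\int_G\alpha_k(t)U^{-t}f_k\,dt,\qquad\hat\alpha(\xi)=\int_G\alpha(t)e^{-2\pi i\xi\cdot t}\,dt.$$
The measure $\sigma_z$ has density $\hat\alpha^*S\hat\alpha\le\psi|\hat\alpha|^2$. For $\gamma>0$, the spectral theorem, the Cauchy–Schwarz inequality and Plancherel's theorem give
$$
|\langle z,g\rangle|^2\le\int\frac{d\sigma_z}{\psi+\gamma}\int(\psi+\gamma)\,d\sigma_g\le\|\alpha\|_{L^2(G)}^2\int(\psi+\gamma)\,d\sigma_g .
$$
Since $\langle z,g\rangle=\sum_k\int_G\alpha_k(t)^*\langle f_k,U^tg\rangle\,dt$, the lemma follows on letting $\gamma\to0$ and taking the supremum over $\alpha$. ∎

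We now prove Theorem 1. Suppose that $\operatorname{rank}S(\xi_0)>r$ for some $\xi_0\in O$. After passing to linear combinations of the $f_k$, we may assume that $m=r+1$ and $S(\xi_0)=\mathrm{Id}$.

Fix $\eta>0$. By continuity there is $\chi\in C_c^\infty(O)$ with $\int|\chi|^2d\xi=1$ and
$$(1-\eta)\,\mathrm{Id}\le S\le(1+\eta)\,\mathrm{Id}\quad\text{on }\operatorname{supp}\chi .$$
Write $\chi(\xi)=\int_Gk(t)e^{2\pi i\xi\cdot t}dt$ with $k\in L^1(G)$, and set
$$f=\int_Gk(t)\,U^t(f_1,\dots,f_m)\,dt .$$
This function is bounded. Its spectral density matrix on all of $\hat G$ is $|\chi|^2S$, so
$$\|f\|_{L^2}^2=\int|\chi|^2\operatorname{tr}S\,d\xi\ge(1-\eta)(r+1).\tag{9}$$

Next write $|\chi(\xi)|^2=\int_G\varphi(s)e^{2\pi i\xi\cdot s}ds$. The function $\varphi$ decreases rapidly, and $|\varphi|\le\int|\chi|^2d\xi=1$. Choose $R$ such that $|\varphi(s)|\le(1+|s|)^{-D}$ for $|s|\ge R$. Then choose $\delta\le1$ such that $(1+\delta R)^D\le1+\eta$. With these choices, $|\varphi|\le(1+\eta)\rho$ everywhere.

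For nonnegative $g\in L^2(\mu)$ we have $\langle g,U^sg\rangle\ge0$. Lemma 1 with $\psi=(1+\eta)|\chi|^2$ therefore gives
$$
\int_G|\langle f,U^tg\rangle|^2dt\le(1+\eta)\int_G\varphi(s)\langle g,U^sg\rangle\,ds\le(1+\eta)^2\int_G\rho(s)\langle g,U^sg\rangle\,ds .
$$
Proposition 1 and (9) now imply $(1-\eta)(r+1)\le r(1+\eta)^2$. This is false for small $\eta$, which proves Theorem 1. ∎

## 4. Proof of Theorem 2

By Section 2.1, it suffices to treat the flows.

### 4.1. Integrable correlations for horocycle flows

We handle Claims (i) and (ii) together. Let $\mu_0$ be the $SL_2(\mathbb R)$-invariant probability measure. In case (i) put $\tau=1$. In case (ii), rescale time so that $\int\tau\,d\mu_0=1$.

Let $\mathcal A$ be the algebra of bounded Borel functions that are smooth along $SL_2(\mathbb R)$-orbits and whose Lie derivatives of all orders are bounded. In case (ii) this is $C^\infty(\Omega)$. It contains the convolution of any bounded Borel function with any element of $C_c^\infty(SL_2(\mathbb R))$, so it is dense in $L^2$.

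Let $N$ and $X$ be the derivations of $\mathcal A$ given by the unipotent and diagonal subgroups, normalized so that $[X,N]=N$. The flow $\Phi^t$ has generator $W=\tau^{-1}N$, preserves $\mu=\tau\mu_0$, and leaves $\mathcal A$ invariant. With $c=1-(X\tau)/\tau$, we have, for $F\in\mathcal A$,
$$
[X,W]=cW,\qquad\int WF\,d\mu=0,\qquad\int XF\,d\mu=\int(c-1)F\,d\mu .\tag{10}
$$

The next lemma uses the shearing of geodesic arcs, a method due to Marcus [15] and applied to spectral questions in [8, 20]. We apply it twice in order to obtain an integrable rate.

**Lemma 2.** *For all $f,f'\in W^2\mathcal A$, we have $\langle f,U^tf'\rangle=O(t^{-2})$ as $|t|\to\infty$.*

*Proof.* By symmetry it suffices to let $t\to+\infty$. For $b\in\mathcal A$, write
$$b_t=U^tb,\qquad\bar b=\frac1t\int_0^tb_s\,ds .$$
By (10), the derivative in $t$ of $U^{-t}XU^tF$ is $c_{-t}WF$. Integrating and applying $U^t$, we obtain
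$$X(F_t)=(XF)_t+t\,\bar c\,(WF)_t .\tag{11}$$

In case (i), $\bar c=1$. In case (ii), the horocycle flow is uniquely ergodic [9], and hence so is $\Phi^t$. Thus $\bar c\to\int c\,d\mu=1$ uniformly. In both cases we may assume that $t$ is so large that $\bar c\ge1/2$.

Apply (11) at time $s$, average over $s\in[0,t]$, and integrate by parts in $s$. This gives the first of the identities
$$
X\bar b=\overline{Xb}+\bar c\,b_t-\overline{cb},\qquad W\bar b=\frac{b_t-b}{t},\tag{12}
$$
and the second is immediate.

Let $\mathcal P$ be the algebra of $t$-dependent functions generated by $1/\bar c$ and the averages $\bar b$, $b\in\mathcal A$. Every $P\in\mathcal P$ is bounded uniformly in $t$. By (12),

- $WP=O(1/t)$ uniformly on $\Omega$;
- $XP$ is a finite sum of terms $b_tP'$ with $b\in\mathcal A$ and $P'\in\mathcal P$.

For $F,H\in\mathcal A$ and $P\in\mathcal P$, define the bounded function of $t$
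$$I(F,H,P)=\int F_t\,H\,P\,d\mu .$$
Put $Q=P/\bar c$. Solve (11) for $(WF)_t$ and integrate by parts using (10). The result is
$$
t\,I(WF,H,P)=I\big(F,(c-1)H-XH,Q\big)-I(XF,H,Q)-\int F_t\,H\,XQ\,d\mu .\tag{13}
$$
The last integral is a finite sum of terms $I(bF,H,P')$. The right side of (13) is therefore bounded, so
$$I(WF,H,P)=O(1/t).\tag{14}$$
Integrating by parts in the direction $W$, we also get
$$I(F,WH,P)=-I(WF,H,P)-\int F_t\,H\,WP\,d\mu=O(1/t).\tag{15}$$

Now use (13) again, with $P=1$ and with both $F$ and $H$ in $W\mathcal A$. The first term on the right has first argument $F$, so it is $O(1/t)$ by (14). All other terms have second argument $H$, so they are $O(1/t)$ by (15). Hence $I(WF,H,1)=O(t^{-2})$. Taking $WF=f'$ and $H=f^*$ proves the lemma. ∎

### 4.2. Proof of Claims (i) and (ii)

Let $\mathcal D=W^2\mathcal A$, and suppose that $h\in L^2(\mu)$ is orthogonal to $\mathcal D$. For each $F\in\mathcal A$, the bounded function $t\mapsto\langle h,U^tF\rangle$ has vanishing second derivative, so it is constant. Hence $h$ is invariant under the flow. The flow is ergodic by the Mautner phenomenon [1], so $h$ is constant. It follows that $\mathcal D$ is dense in the space $L^2_0(\mu)$ of mean-zero functions.

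If the flow were AT($r$), then Lemma 2 and Corollary 1 would bound its spectral multiplicity on $L^2_0(\mu)$ by $r$. In case (i) this contradicts Lemma 3 in Appendix A. In case (ii) it contradicts the theorem of Fayad, Forni and Kanigowski [7] that smooth time changes of the horocycle flow of a closed hyperbolic surface have Lebesgue spectrum of infinite multiplicity on $L^2_0(\mu)$. ∎

### 4.3. Proof of Claim (iii)

Let $\Omega=L/\Gamma$, and let the flow be generated by $W$ in the Lie algebra $\mathfrak l$. Since AT($r$) passes to factors, we may assume that $L$ is two-step nilpotent and non-abelian. The torus $[L,L]/(\Gamma\cap[L,L])$ then acts freely on $\Omega$ and commutes with $L$.

Choose a nontrivial character $\omega$ of this torus, with differential $2\pi i\ell$. The form $\ell([\cdot,\cdot])$ on $\mathfrak l/[\mathfrak l,\mathfrak l]$ is rational and nonzero, so its radical is a proper rational subspace. By ergodicity, the image of $W$ lies in no such subspace. Hence there is $Y\in\mathfrak l$ with $\ell([Y,W])\ne0$.

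For $n\ge1$, let $\mathcal H_n$ be the space of smooth functions that transform under the torus by $\omega^n$. These spaces are nonzero, $L$-invariant and mutually orthogonal. On $\mathcal H_n$ we have $[Y,W]=in\vartheta$ for a fixed real $\vartheta\ne0$. Thus $YU^t=U^t(Y+in\vartheta t)$, and for $F,H\in\mathcal H_n$,
$$in\vartheta t\,\langle H,U^tF\rangle=-\langle YH,U^tF\rangle-\langle H,U^tYF\rangle .$$
Applying this identity twice shows that correlations in $\mathcal H_n$ are $O(t^{-2})$. Every element of $\mathcal H_n$ therefore has a continuous spectral density.

Moreover, $e^{sY}We^{-sY}=W+in\vartheta s$ on $\mathcal H_n$. So composing a function with the flow of $Y$ translates its spectral density by any prescribed amount. We can thus choose $f_n\in\mathcal H_n$ with spectral density positive at $0$. The spectral density matrix of $f_1,\dots,f_{r+1}$ is then continuous and diagonal, and has rank $r+1$ at $0$. By Theorem 1, the flow is not AT($r$). ∎

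## 5. Examples of finite rank

Theorem 1 also shows that the hierarchy AT(1), AT(2), … does not stabilize among ergodic probability-preserving transformations. We use the generalized Rudin–Shapiro systems; see [18].

Let $p\ge3$ be prime, and let $\Omega=\mathbb Z_p\times\mathbb Z/p\mathbb Z$ with Haar measure. Write $x_0,x_1,\dots$ for the digits of a $p$-adic integer $x$. For almost every $x$, the sum
$$q(x,n)=\sum_{i\ge0}\big((x+n)_i(x+n)_{i+1}-x_ix_{i+1}\big)\bmod p$$
has finitely many nonzero terms. Put $\Phi^n(x,y)=(x+n,\,y+q(x,n))$.

**Proposition 2.** *This system is ergodic and AT($p^2$), but not AT($p-2$).*

*Proof.* Let $f_k(x,y)=e^{2\pi iky/p}$ for $1\le k<p$. Integrating in $y$ shows that $\langle f_k,U^nf_l\rangle=0$ for $k\ne l$.

Let $n>0$. The event that $j$ is the highest position at which $x$ and $x+n$ differ depends only on $x_0,\dots,x_j$. Given these digits, $q(x,n)$ is a nonconstant affine function of $x_{j+1}$. Averaging over $x_{j+1}$ gives $\langle f_k,U^nf_k\rangle=0$. The spectral density matrix of $f_1,\dots,f_{p-1}$ is therefore the identity, and Theorem 1 excludes AT($p-2$).

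If $h$ depends on finitely many digits, the same computation shows that the autocorrelation of $h(x)f_k$ vanishes for large $n$. Hence invariant functions do not depend on $y$. They are then constant, because the odometer is ergodic.

Finally, fix $j$ and consider the $p^2$ sets
$$\{x_0=\dots=x_{j-1}=0,\ x_j=a,\ y=b\}.$$
Their images under $\Phi^n$, $0\le n<p^j$, are exactly the atoms of the partition by $(x_0,\dots,x_j,y)$. These partitions increase to the full $\sigma$-algebra, which gives AT($p^2$). ∎

## 6. Concluding remarks

We have shown that approximate transitivity bounds the spectral multiplicity seen by bounded observables with continuous spectral densities. This decides the AT problem for horocycle flows, their smooth time changes, and nilflows.

We have not settled whether AT implies simple spectrum in general, nor whether it is incompatible with infinite Lebesgue multiplicity in the absence of regular observables. Both hypotheses of Theorem 1 enter the proof. Boundedness is needed because AT is an approximation in $L^1$. Continuity is needed because the frequency cutoff must preserve boundedness, and we ensure this by using integrable convolution kernels. In particular, the argument does not cover the Kochergin flows studied in [7], for which the estimates there give only square-integrable correlations.

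## Appendix A. Spectral multiplicity of horocycle flows

For quotients by lattices, the following fact goes back to Parasyuk [16]; see also the survey [12]. We include a proof for general actions.

**Lemma 3.** *In the setting of Theorem 2(i), the spectral multiplicity of the horocycle flow on $L^2_0(\mu)$ is not bounded by any finite $r$.*

*Proof.* Suppose that it is at most $r$. Consider a nonzero closed $SL_2(\mathbb R)$-invariant subspace of $L^2_0(\mu)$. The spectral type of the horocycle flow on it has no atom at $0$, by ergodicity. It is also quasi-invariant under positive dilations, because conjugation by diagonal matrices rescales the flow. It is therefore equivalent to Lebesgue measure on one or both half-lines.

Hence there are at most $2r$ mutually orthogonal subspaces of this kind, and $L^2_0(\mu)$ is a finite sum of irreducible representations. In each of them, the $SO(2)$-fixed vectors form a space of dimension at most one [13]. So the $SO(2)$-invariant functions in $L^2(\mu)$ form a finite-dimensional space.

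The orbit space of a Borel action of a compact group is standard, so some $SO(2)$-orbit has positive measure. By ergodicity, $\mu$ is carried by a single orbit $SL_2(\mathbb R)/\Lambda$, where $\Lambda$ is a closed subgroup of finite covolume. By the Borel density theorem [21], $\Lambda$ is either the whole group or discrete. In the first case $\mu$ is a point mass, and in the second every $SO(2)$-orbit is null. Both are contradictions. ∎

## References

1. Bekka, M.B., Mayer, M.: *Ergodic Theory and Topological Dynamics of Group Actions on Homogeneous Spaces*. Cambridge University Press (2000)
2. Connes, A., Woods, E.J.: Approximately transitive flows and ITPFI factors. Ergodic Theory Dynam. Systems **5** (1985)
3. Connes, A., Woods, E.J.: Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks. Pacific J. Math. **137** (1989)
4. Danilenko, A.I.: A survey on spectral multiplicities of ergodic actions. Ergodic Theory Dynam. Systems **33** (2013). arXiv:1104.1961
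5. Dooley, A.H., Quas, A.: Approximate transitivity for zero-entropy systems. Ergodic Theory Dynam. Systems **25** (2005)
6. El Abdalaoui, E.H., Lemańczyk, M.: Approximate transitivity property and Lebesgue spectrum. Monatsh. Math. **161** (2010). arXiv:0903.0503
7. Fayad, B., Forni, G., Kanigowski, A.: Lebesgue spectrum of countable multiplicity for conservative flows on the torus. J. Amer. Math. Soc. **34** (2021)
8. Forni, G., Ulcigrai, C.: Time-changes of horocycle flows. J. Mod. Dyn. **6** (2012)
9. Furstenberg, H.: The unique ergodicity of the horocycle flow. In: Lecture Notes in Math. **318**. Springer (1973)
10. Giannakis, D.: Delay-coordinate maps, coherence, and approximate spectra of evolution operators. Res. Math. Sci. **8** (2021). arXiv:2007.02195
11. Giordano, T., Handelman, D.: Matrix-valued random walks and variations on property AT. Münster J. Math. **1** (2008)
12. Katok, A., Thouvenot, J.-P.: Spectral properties and combinatorial constructions in ergodic theory. In: *Handbook of Dynamical Systems*, vol. 1B. Elsevier (2006)
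13. Knapp, A.W.: *Representation Theory of Semisimple Groups*. Princeton University Press (1986)
14. Krieger, W.: On ergodic flows and the isomorphism of factors. Math. Ann. **223** (1976)
15. Marcus, B.: Ergodic properties of horocycle flows for surfaces of negative curvature. Ann. of Math. **105** (1977)
16. Parasyuk, O.S.: Flows of horocycles on surfaces of constant negative curvature. Uspekhi Mat. Nauk **8** (1953)
17. Munteanu, R.B.: Entropy of AT($n$) systems. Ergodic Theory Dynam. Systems **38** (2018)
18. Queffélec, M.: *Substitution Dynamical Systems – Spectral Analysis*. Lecture Notes in Math. **1294**. Springer (1987)
19. Ratner, M.: Horocycle flows are loosely Bernoulli. Israel J. Math. **31** (1978)
20. Tiedra de Aldecoa, R.: Spectral analysis of time changes of horocycle flows. J. Mod. Dyn. **6** (2012)
21. Zimmer, R.J.: *Ergodic Theory and Semisimple Groups*. Birkhäuser (1984)
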